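\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{\bf The Baik--Ben Arous--P\'ech\'e transition for queues in tandem with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For exponential queues in tandem, the departure time has the law of the largest eigenvalue of a complex sample covariance matrix, and a few slow servers produce the Baik--Ben Arous--P\'ech\'e transition. We prove that the transition occurs for every non-degenerate service distribution with more than four moments, when the numbers of servers and customers are proportional. The critical mean is the derivative of the shape function. Below it, the slow servers cause a bounded delay. Above it, we find the limit law, which for identical slowest servers is generically that of the largest eigenvalue of a finite GUE. We also find the limit in the critical window whenever the system without slow servers has Airy fluctuations. This limit is not universal: it is the Painlev\'e distribution $F_k$ for exactly one value of the common variance of the critical servers.
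\end{abstract}

\section{Introduction}

Let $X(i,j)$, $(i,j)\in\mathbb Z^2$, be independent copies of a random variable $X$ such that
\begin{equation}\label{eq:ass}
 X\ge0,\qquad \sigma_0^2:=\Var X>0,\qquad \E X^p<\infty\ \text{ for some }p>4,
\end{equation}
and set $\mu=\E X$. We assume \eqref{eq:ass} throughout. For $m\le n$ let
\[
 G_N(m,n):=\max_{\pi:(1,m)\nearrow(N,n)}\ \sum_{v\in\pi}X(v),
\]
the maximum being over up/right paths. Columns represent servers and rows represent customers. Then $L_0:=G_N(1,M)$ is the time that $M$ customers need to pass through $N$ servers in tandem.

We place $r$ further servers, called \emph{slow}, at the head of the line. Their service times $Y(a,j)\ge0$, $1\le a\le r$, are independent of each other and of the $X(i,j)$. For each $a$ they are identically distributed, with mean $\ell_a$ and variance $\sigma_a^2\in(0,\infty)$. The departure time becomes
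\begin{equation}\label{eq:L}
 L:=\max_{1\le m\le M}\bigl\{R(m)+G_N(m,M)\bigr\},\qquad
 R(m):=\max_{1=m_0\le\dots\le m_r=m}\ \sum_{a=1}^r\sum_{j=m_{a-1}}^{m_a}Y(a,j).
\end{equation}
We fix $r$ and $\gamma>0$, set $M=[\gamma^2N]$, and let $N\to\infty$.

The \emph{shape function} is $\varphi(y):=\lim N^{-1}\E G_N(0,[yN])$. By \cite{Martin} it is finite, concave and continuous on $[0,\infty)$, and
\begin{equation}\label{eq:martin}
 \varphi(y)=y\varphi(1/y),\qquad \varphi(y)=\mu+2\sigma_0\sqrt y+o(\sqrt y)\quad\text{as }y\downarrow0.
\end{equation}
By \cite[Theorem 2.1]{JRS}, \eqref{eq:ass} implies that $\varphi$ is differentiable on $(0,\infty)$. Hence $\varphi'$ is continuous and non-increasing, with range $(\mu,\infty)$. Define
\[
 \ell_c:=\varphi'(\gamma^2),\qquad b(\rho):=\max_{y\ge0}\{\varphi(y)-\rho y\},\quad \rho>\mu .
\]

When all service times are exponential, $L/M$ is distributed as the largest eigenvalue of a non-null complex sample covariance matrix. Baik, Ben Arous and P\'ech\'e \cite{BBP} showed that its limit law changes as $k$ of the means $\ell_a$ cross a critical value. It is the Tracy--Widom law $F_0$ below this value, and the law $G_k$ of the largest eigenvalue of the $k\times k$ GUE above it. In a window of width $N^{-1/3}$ it is a law $F_k(x;w_1,\dots,w_k)$, which Baik \cite{Baik} expressed through the Painlev\'e II equation.

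The link to random matrices is lost for general service times. This paper determines which parts of the transition survive.

\subsection{Results}

\subsubsection{The transition}

Let $\ell=\max_a\ell_a$, and let $a_1<\dots<a_k$ be the indices at which the maximum is attained. With independent standard Brownian motions $B_i$, set
\[
 \Gamma(t):=\max_{0=t_0\le\dots\le t_k=t}\ \sum_{i=1}^k\sigma_{a_i}\bigl(B_i(t_i)-B_i(t_{i-1})\bigr).
\]
The following is our main result.

\begin{thm}\label{thm:main}
\begin{itemize}
\item[(a)] If $\ell<\ell_c$, then $L-L_0$ converges in probability to a finite random variable.
\item[(b)] If $\ell\ge\ell_c$, then $L-L_0\to\infty$ in probability, and
\begin{equation}\label{eq:super}
 \frac{L-\ell M-b(\ell)N}{\sqrt N}\ \to\ \max_{t\in I}\Gamma(t)
 \quad\text{in distribution},\qquad I:=\{t\in[0,\gamma^2):\varphi'(\gamma^2-t)=\ell\}.
\end{equation}
\end{itemize}
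\end{thm}

In case (a), therefore, $L$ inherits any limit law that $L_0$ has on a diverging scale. The set $I$ is a compact interval. It is a single point unless $\ell$ is the slope of a linear piece of $\varphi$, which happens for at most countably many $\ell$. When the $\sigma_{a_i}$ equal $1$, $\Gamma(1)$ has distribution $G_k$ \cite{Bar,GTW}. This gives the following.

\begin{cor}\label{cor:GUE}
Suppose that $\ell>\ell_c$, that $\varphi'(y)=\ell$ has a unique solution $y$, and that $\sigma_{a_1}=\dots=\sigma_{a_k}=\sigma$. Then
\[
 \Prob\biggl(\frac{L-N\varphi(y)-\ell(M-yN)}{\sigma\sqrt{M-yN}}\le x\biggr)\to G_k(x).
\]
\end{cor}

\subsubsection{The critical window}

Let $\A(u)$ be the stationary Airy process, for which $\A(0)$ has distribution $F_0$. Given constants $\kappa,D>0$, set $s_N=\kappa N^{1/3}$, $h_N=2s_N^2/D$, and
\[
 H_N(u):=\frac{G_N(1+[uh_N],M)+\ell_c[uh_N]-N\varphi(\gamma^2)}{s_N}.
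\]
We say that the \emph{null model has Airy fluctuations} if, for some $\kappa$ and $D$,
\begin{equation}\label{eq:A}
 H_N(u)\to\A(u)-u^2\quad\text{in distribution, uniformly on compact subsets of }[0,\infty).
\end{equation}
This condition does not involve the slow servers, and it contains no tail or moment estimate.

Fix real $w_1,\dots,w_k$ and indices $a_1<\dots<a_k$. Suppose that
\begin{equation}\label{eq:window}
 Y(a_i,j)=\Bigl(1-\frac{Dw_i}{\ell_cs_N}\Bigr)\xi(i,j),\qquad
 \E\xi(i,j)=\ell_c,\qquad \Var\xi(i,j)=\theta_i^2D,
\end{equation}
where the laws of the $\xi(i,j)$ do not depend on $N$. Suppose also that the other slow servers have fixed laws with means below $\ell_c$.

\begin{thm}\label{thm:crit}
Assume \eqref{eq:A} and \eqref{eq:window}. Then $(L-N\varphi(\gamma^2))/s_N$ converges in distribution to
\begin{equation}\label{eq:chi}
 \chi:=\sup_{0=u_0\le\dots\le u_k}\Bigl\{\A(u_k)-u_k^2+\sum_{i=1}^k
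 \Bigl(\sqrt2\,\theta_i\bigl(B_i(u_i)-B_i(u_{i-1})\bigr)-2w_i(u_i-u_{i-1})\Bigr)\Bigr\},
\end{equation}
where $\A,B_1,\dots,B_k$ are independent.
\end{thm}

\begin{cor}\label{cor:Pain}
Let $\theta_1=\dots=\theta_k=\theta$. Then $\E\chi$ is strictly increasing in $\theta$, and $\chi$ has the Painlev\'e distribution $F_k(x;w_1,\dots,w_k)$ of \cite{BBP,Baik} if and only if $\theta=1$.
\end{cor}

\begin{rem}
Theorem~\ref{thm:main} is unconditional, but we do not prove \eqref{eq:A}. It is known for exponential and geometric $X$ \cite{DV}, and there Theorem~\ref{thm:crit} is unconditional, with general slow servers. Convergence to the directed landscape has recently been announced by Bou-Rabee, Yang and Zhang for certain non-solvable weights (see \cite[Section 1.1]{KSZ}). We do not use that work. We also do not treat slow servers scattered along the line.
\end{rem}

\begin{rem}
For exponential $X$, variational limit theorems with random boundary data, including the representation \eqref{eq:chi} of $F_k$, are due to Corwin, Liu and Wang \cite{CLW}. The dependence of such limits on the variance of the boundary data was studied by Chhita, Ferrari and Spohn \cite{CFS}. What Theorem~\ref{thm:crit} adds is that weak convergence of the null model suffices, for any $X$.
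\end{rem}

\subsection{Outline of the proof and a subdiffusive shape theorem}

In \eqref{eq:L} the slow servers fluctuate on the scale $\sqrt N$. To prove \eqref{eq:super} we must show that the remaining servers follow the shape function with a smaller error. This concerns both the random fluctuations and the deviation of the mean, and it must hold for a maximum over endpoints. Set
\[
 T(N,n):=G_N(0,n),\qquad \varepsilon_N:=\sqrt{N/\log N}\,\log\log N .
\]

\begin{prop}\label{prop:shape}
Let $\Lambda>1$ and $\rho>\mu$. There is $C$ such that for large $N$,
\begin{equation}\label{eq:p2p}
 \E\bigl|T(N,n)-N\varphi(n/N)\bigr|\le C\varepsilon_N,\qquad N/\Lambda\le n\le\Lambda N.
\end{equation}
Moreover $Z_N^*:=\max_{0\le n\le\Lambda N}\{T(N,n)-\rho n\}-b(\rho)N$ satisfies
\begin{equation}\label{eq:p2l}
 \E Z_N^*\le0,\qquad \E(Z_N^*)^+\le C\varepsilon_N .
\end{equation}
\end{prop}

The variance estimate behind this follows the averaging method of Benjamini, Kalai and Schramm \cite{BKS}, with the binary encoding of Damron, Hanson and Sosoe \cite{DHS}; see \cite{Graham} for last passage percolation. The rate $\varepsilon_N$, and the idea of coarse-graining on a scale chosen by the model, come from Alexander \cite{Alex} and Alexander and Zygouras \cite{AZ}, who treated symmetric directions and restricted classes of distributions. A polynomial improvement is known for rotationally invariant first passage percolation \cite{ABR}. We need all directions and general lattice weights. Our proof uses the concavity of $\E T(N,n)$ in $n$, and it needs only variance bounds.

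For Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:crit} we must locate the maximizer in \eqref{eq:L}. We dominate the increments of $G_N(\cdot,M)$ by a stationary sequence and apply the maximal ergodic inequality. In the critical window the necessary moment bound is deduced from tightness.

Section~\ref{sec:models} relates the results to the standard models. Proposition~\ref{prop:shape} is proved in Section~\ref{sec:shape}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:crit} treats the critical window.

\section{Models}\label{sec:models}

\subsection{Non-null complex sample covariance matrices}\label{sec:exp}

Let $X$ be exponential with mean $1$. Then $\varphi(y)=(1+\sqrt y)^2$, so that $\ell_c=1+\gamma^{-1}$ and $b(\ell)=\ell/(\ell-1)$. The solution of $\varphi'(y)=\ell$ is $(\ell-1)^{-2}$. Condition \eqref{eq:A} holds with $\kappa^3=(1+\gamma)^4/\gamma$ and $D=\ell_c^2$.

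If the slow servers are exponential too, then $\sigma_a=\ell_a$, and Corollary~\ref{cor:GUE} is the supercritical part of \cite[Theorem 1.1]{BBP}. In \eqref{eq:window} we then have $\theta_i=1$ and
\[
 \ell_{a_i}=1+\gamma^{-1}-\frac{(1+\gamma)^{2/3}}{\gamma M^{1/3}}\,w_i\,(1+o(1)).
\]
In this situation, for $\gamma\ge1$, Theorem 1.2 and Proposition 6.1 of \cite{BBP} state that
\begin{equation}\label{eq:BBP}
 \Prob\bigl(L\le N\varphi(\gamma^2)+xs_N\bigr)\to F_k(x;w_1,\dots,w_k).
\end{equation}

For sample covariance matrices, the transition persists for classes of non-Gaussian samples \cite{FP}. Corollary~\ref{cor:Pain} shows that queues behave differently at the critical point. For instance, a critical server in an exponential line whose service time is a sum of two identically distributed independent exponentials has $\theta=1/\sqrt2$, and its limit law is not $F_1$.

\subsection{Queues in tandem}

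Exponential lines with slow servers were analyzed in \cite{Baik,BN}. For general service times, limit laws were obtained when the number of servers is fixed \cite{GW} or grows like a small power of the number of customers \cite{BS,BM}. In those regimes every server can be replaced by a Brownian motion. This is not possible when $M/N$ stays bounded, and the threshold depends on the law of $X$. For example, \eqref{eq:martin} and concavity give $\ell_c=\mu+\sigma_0/\gamma+o(1/\gamma)$ as $\gamma\to\infty$.

Since $\mu<\ell_c$, Theorem~\ref{thm:main}(a) also applies when the $r$ extra servers are ordinary ones. So replacing $r$ ordinary servers by subcritical slow ones changes the departure time by a bounded amount. By symmetry, our results hold also for $r$ slow servers at the end of the line, and for $r$ slow first customers.

\subsection{Exclusion process with general waiting times}

Let particles occupy the non-positive integers. Once the site to its right is vacant, a particle waits a random time and then jumps there. Give the $r$ leading particles the waiting times $Y(a,j)$, and the others the waiting times $X(i,j)$. Then $L$ is the time at which particle $N+r$ makes its $M$th jump. Thus Theorem~\ref{thm:main} describes traffic behind a few slow cars, in a process that is in general not Markov. The transition was known for exactly solvable particle systems; see \cite{Baik,Barr,AB}.

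\section{Proof of Proposition~\ref{prop:shape}}\label{sec:shape}

In this section $N$ is large, and $C,c$ denote positive constants independent of $N$. Set $t(N,n)=\E T(N,n)$ and $\Delta_N=\sqrt N\log N$. We use three elementary facts.

First, a path through $N+N'$ columns splits into a path through the first $N$ columns and a path through the last $N'$, the second starting in the row where the first ends. Hence $t$ is superadditive, and
\begin{equation}\label{eq:sup}
 t(N,n)\le N\varphi(n/N).
\end{equation}
Since $t$ is monotone in $n$ and $\varphi$ is continuous, $t(N,[yN])/N\to\varphi(y)$ uniformly on compact sets.

Second, let $m\le m'\le n\le n'$. A path from $(1,m)$ to $(N,n')$ meets every path from $(1,m')$ to $(N,n)$. Exchanging their tails gives
\begin{equation}\label{eq:cross}
 G_N(m',n)-G_N(m,n)\le G_N(m',n')-G_N(m,n').
\end{equation}
Taking $m=0$, $m'=1$, $n'=n+1$, we see that $t(N,n)$ is concave in $n$. By symmetry it is concave in $N$. As $t\ge0$, concavity and \eqref{eq:sup} yield
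\begin{equation}\label{eq:lip}
 t(N+h,n+h)\le t(N,n)+Ch,\qquad N/\Lambda\le n\le\Lambda N,\quad 0\le h\le N.
\end{equation}

Third, rotating the lattice by a half turn shows that
\begin{equation}\label{eq:turn}
 \bigl(G_N(m-n,m)\bigr)_{n\ge0}\overset{d}{=}\bigl(T(N,n)\bigr)_{n\ge0}\qquad\text{for every }m.
\end{equation}

\subsection{Variance bounds}

\begin{lem}\label{lem:var}
Fix a box with sides at most $\Lambda N$. Let $\mathcal P$ be a finite set of convex combinations of indicators of up/right paths in the box, and let
\[
 F=\max_{\pi\in\mathcal P}\Bigl\{c_\pi+\sum_v\pi_vX(v)\Bigr\}
\]
with constants $c_\pi$. Then $\Var F\le CN$. If a measurable maximizer $\pi^*$ satisfies $\E\pi^*_v\le N^{-1/8}$ for all $v$, then $\Var F\le CN/\log N$. Here $C$ depends only on $\Lambda$ and the law of $X$.
\end{lem}

\begin{proof}
Write $X(v)=Q(U_v)$, where $Q$ is the quantile function and $U_v$ is uniform on $(0,1)$. The binary digits of the $U_v$ are independent fair bits. Let $d_{v,j}$ be the absolute change of $X(v)$ when the $j$th digit of $U_v$ is flipped, and let $\nabla_{v,j}F$ be the resulting change of $F$. Since $Q$ is monotone and non-negative,
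\[
 \E d_{v,j}\le2\int_0^{1-2^{-j}}\bigl(Q(u+2^{-j})-Q(u)\bigr)du\le2\int_{1-2^{-j}}^1Q(u)\,du\le C2^{-j/2}.
\]
Also $\|d_{v,j}\|_p\le2\|X\|_p$. Fix $q\in(4,p)$. By interpolation, $\|d_{v,j}\|_q$ decays geometrically in $j$. Hence the i.i.d.\ variables $W_v=\sum_jd_{v,j}^2$ have a finite moment of order $q/2>2$. Their shape function is finite \cite{Martin}, so by superadditivity their expected last passage time across the box is at most $CN$.

A flip lowers $F$ by at most $\pi^*_vd_{v,j}$, and $\nabla_{v,j}F$ has a symmetric law. Since $0\le\pi^*_v\le1$,
\begin{equation}\label{eq:L2}
 \sum_{v,j}\|\nabla_{v,j}F\|_2^2\le2\,\E\sum_v\pi^*_vW_v\le CN .
\end{equation}
The Efron--Stein inequality gives the first claim.

By H\"older's inequality, $\|\nabla_{v,j}F\|_1\le2\|d_{v,j}\|_4(\E\pi^*_v)^{3/4}$. Under the additional hypothesis it follows that
\begin{equation}\label{eq:L1}
 \sum_{v,j}\|\nabla_{v,j}F\|_1^2\le CN^{-1/16}\sum_v\E\pi^*_v\le CN^{15/16}.
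\end{equation}
Talagrand's inequality \cite{Tal} for a function $f$ of finitely many fair bits states that
\[
 \Var f\le C\sum_i\frac{\|\nabla_if\|_2^2}{1+\log(\|\nabla_if\|_2/\|\nabla_if\|_1)}.
\]
Separate the terms in which the ratio of the norms exceeds $S\ge2$. This gives
\[
 \Var f\le\frac C{\log S}\sum_i\|\nabla_if\|_2^2+CS^2\sum_i\|\nabla_if\|_1^2 .
\]
This form extends to countably many bits, since conditioning on finitely many of them decreases the right side. Take $S=N^{1/64}$ and use \eqref{eq:L2} and \eqref{eq:L1}.
\end{proof}

\begin{lem}\label{lem:max}
Let $\mathcal S$ be a non-empty set of integers in $[0,\Lambda N]$.
\begin{itemize}
\item[(a)] For any constants $c_n$, the variable $\max_{n\in\mathcal S}\{T(N,n)+c_n\}$ has variance at most $CN$, and mean at most $\max_{n\in\mathcal S}\{t(N,n)+c_n\}+C\Delta_N$.
\item[(b)] If $\mathcal S\subset[N/\Lambda,\Lambda N]$ and $|\mathcal S|\le(\log N)^5$, then
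$\E\bigl(\max_{n\in\mathcal S}\{T(N,n)-t(N,n)\}\bigr)^+\le C\varepsilon_N$.
\end{itemize}
\end{lem}

\begin{proof}
If two variables have standard deviations at most $s$, the mean of their maximum exceeds the larger of their means by at most $s$. By repeated halving,
\begin{equation}\label{eq:halve}
 \E\max_{i\le K}\zeta_i\le\max_{i\le K}\E\zeta_i+s\lceil\log_2K\rceil
\end{equation}
whenever the maximum of every subfamily of the $\zeta_i$ has standard deviation at most $s$. Together with Lemma~\ref{lem:var}, this proves (a).

For (b), let $h=\lceil N^{1/4}\rceil$. Let $F_n$ be the average, over $e\in\{0,\dots,h-1\}^2$, of the last passage time from $(1,0)-e$ to $(N+h,n+h)-e$. The weights are non-negative, so $T(N,n)\le F_n$. By \eqref{eq:lip}, $\E F_n\le t(N,n)+Ch$.

Let $\pi^n$ be the average of the indicators of the lowest optimal paths in these $h^2$ problems. An up/right path has at most $2h$ sites in a square of side $h$. By translation invariance, $\E\pi^n_v\le2/h$ for all $v$.

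For a non-empty $\mathcal S'\subset\mathcal S$, the variable $\max_{n\in\mathcal S'}\{F_n-\E F_n\}$ has the form in Lemma~\ref{lem:var}, with a maximizer $\pi^*$ equal to one of the $\pi^n$. Thus $\E\pi^*_v\le2|\mathcal S|/h\le N^{-1/8}$, and the standard deviation is at most $C\sqrt{N/\log N}$. Now \eqref{eq:halve} proves (b).
\end{proof}

\subsection{Convergence of the mean}

Let $\rho$ range over a compact interval $J\subset(\mu,\infty)$. The estimates below are uniform in $\rho\in J$. The function $\psi(y)=b(\rho)+\rho y-\varphi(y)$ is convex and has minimum $0$. There are $0<y_1<y_2$ such that $\psi\ge c$ outside $[y_1,y_2]$. Enlarging $\Lambda$ strengthens the proposition, so we assume $\Lambda\ge2y_2$. Set
\[
 Z_N(n)=T(N,n)-\rho n-b(\rho)N,\qquad z_N(n)=\E Z_N(n),\qquad
 q_N=\max_{n\ge0}z_N(n),\qquad p_N=\E Z_N^* .
\]
By \eqref{eq:sup}, $z_N(n)\le-N\psi(n/N)$. Hence $q_N\le0$ and $q_N=o(N)$, and the maximum defining $q_N$ is attained in $[y_1N,y_2N]$. Lemma~\ref{lem:max}(a) gives
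\begin{equation}\label{eq:pq}
 q_N\le p_N\le q_N+C\Delta_N .
\end{equation}
Concatenating optimal paths shows that $p_N$ is superadditive. Since $p_N=o(N)$, we obtain $p_N\le0$, the first claim in \eqref{eq:p2l}. Splitting a path after $N$ columns and using \eqref{eq:turn}, we also find
\begin{equation}\label{eq:split}
 q_{2N}\le2p_N .
\end{equation}

\begin{lem}\label{lem:iter}
Let $\delta_N$ be $\Delta_N$ or $\varepsilon_N$. Suppose that for every $J$ and every large $N$ there is $\hat N\in[3N/2,2N]$ with
\begin{equation}\label{eq:key}
 p_{\hat N}\le q_{2N}+C\delta_N .
\end{equation}
Then $q_N\ge-C\delta_N$. Moreover $t(N,n)\ge N\varphi(n/N)-C\delta_N$ when $n/N$ lies in a compact subset of $(0,\infty)$.
\end{lem}

\begin{proof}
Let $N_0=N$ and $N_{j+1}=\widehat{N_j}$. By \eqref{eq:split} and \eqref{eq:key}, $p_{N_{j+1}}\le2p_{N_j}+C\delta_{N_j}$. Since $N_j\le2^jN$ and $N_j\to\infty$, we have $\delta_{N_j}\le(3/2)^j\delta_N$ and $2^{-j}p_{N_j}\to0$. Summing, $p_N\ge-C\delta_N$. Applying this to $\hat N$ in \eqref{eq:key} gives $q_{2N}\ge-C\delta_N$. By superadditivity, $q_{2N+1}\ge q_{2N}-C$. This proves the first claim.

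For the second, choose $\rho=t(N,n+1)-t(N,n)$. By concavity,
\[
 \frac{t(N,2n)-t(N,n)}n\le\rho\le\frac{t(N,n)-t(N,0)}n .
\]
These quotients are uniformly close to those of $\varphi$, so $\rho$ stays in a compact subset of $(\mu,\infty)$. For this $\rho$, the point $n$ maximizes the concave sequence $z_N$. Hence $t(N,n)=\rho n+b(\rho)N+q_N\ge N\varphi(n/N)+q_N$.
\end{proof}

By \eqref{eq:pq}, the lemma applies with $\hat N=2N$ and $\delta_N=\Delta_N$. We use this rough bound to prove \eqref{eq:key} with $\delta_N=\varepsilon_N$. Set
\[
 N'=\lceil N/(\log N)^4\rceil,\qquad \hat N=2N-N'.
\]

\emph{Step 1: restricting the endpoint.} For a large constant $A$ let
\[
 [\alpha,\beta]=\{y\ge0:\psi(y)\le A\Delta_N/\hat N\}\subset[y_1,y_2].
\]
Let $U$ be the maximum of $Z_{\hat N}(n)$ over $n\in[\alpha\hat N,\beta\hat N]$. Let $U'$ be the maximum over the other $n\in[0,\Lambda\hat N]$.

The rough bound gives $q_{\hat N}\ge-C\Delta_N$. So for large $A$ the maximizer of $z_{\hat N}$ lies in $[\alpha\hat N,\beta\hat N]$, and $\E U\ge-C\Delta_N$. By Lemma~\ref{lem:max}(a), $\E U'\le(C-A)\Delta_N$. Fix $A$ so that $\E(U-U')\ge\Delta_N$. Since $(x-a)^+\le x^2/(4a)$ for $a>0$,
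\begin{equation}\label{eq:step1}
 p_{\hat N}=\E U+\E(U'-U)^+\le\E U+\frac{\Var(U-U')}{4\Delta_N}\le\E U+\frac{C\sqrt N}{\log N}.
\end{equation}

\emph{Step 2: steering to a few targets.} Let $g=[N'(\beta-\alpha)+1]$, and let $\mathcal S$ be the set of multiples of $g$ in $[2N\alpha,2N\beta+1]$. Then $|\mathcal S|\le4N/N'+1\le(\log N)^5$. For every integer $n\in[\alpha\hat N,\beta\hat N]$ there is $\tau(n)\in\mathcal S$ with
\[
 N'\alpha\le\tau(n)-n\le N'\beta+1 .
\]
The function $\psi$ is Lipschitz on $[y_1,y_2+1]$. The rough bound at the scale $N'$ therefore gives
\begin{equation}\label{eq:steer}
 z_{N'}(\tau(n)-n)\ge-\frac{A\Delta_NN'}{\hat N}-C-C\Delta_{N'}\ge-\frac{C\sqrt N}{\log N}.
\end{equation}

Let $n^*$ be the smallest maximizer for $U$. It depends only on the first $\hat N$ columns. Continue the optimal path through the next $N'$ columns, optimally from row $n^*$ to row $\tau(n^*)$. By independence and \eqref{eq:steer},
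\[
 \E\max_{n\in\mathcal S}Z_{2N}(n)\ge\E U-\frac{C\sqrt N}{\log N}.
\]
By Lemma~\ref{lem:max}(b), the left side is at most $q_{2N}+C\varepsilon_N$. Together with \eqref{eq:step1}, this is \eqref{eq:key} with $\delta_N=\varepsilon_N$.

\emph{Step 3: conclusion.} Lemma~\ref{lem:iter} and \eqref{eq:sup} now give $|t(N,n)-N\varphi(n/N)|\le C\varepsilon_N$. Lemma~\ref{lem:max}(b) for a single point gives $\E|T-t|=2\E(T-t)^+\le C\varepsilon_N$. This proves \eqref{eq:p2p}. Finally, if $n_0$ maximizes $z_N$, then
\[
 \E(Z_N^*)^+\le\E\bigl(Z_N^*-Z_N(n_0)\bigr)+\E Z_N(n_0)^+\le(p_N-q_N)+C\varepsilon_N\le C\varepsilon_N .
\]
This proves Proposition~\ref{prop:shape}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The slow servers}

The next lemma is a standard heavy traffic limit (cf.\ \cite{GW}). It covers two cases.
\begin{itemize}
\item In the setting of Theorem~\ref{thm:main}, take $(h,s,\rho)=(N,\sqrt N,\ell)$ and $\beta_i(u)=\sigma_{a_i}B_i(u)$.
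\item In the setting of Theorem~\ref{thm:crit}, take $(h,s,\rho)=(h_N,s_N,\ell_c)$ and $\beta_i(u)=\sqrt2\,\theta_iB_i(u)-2w_iu$.
\end{itemize}

\begin{lem}\label{lem:slow}
In both cases, in distribution and uniformly for $u$ in compact sets,
\[
 \frac{R(1+[uh])-\rho[uh]}s\to\max_{0=u_0\le\dots\le u_k=u}\ \sum_{i=1}^k\bigl(\beta_i(u_i)-\beta_i(u_{i-1})\bigr).
\]
\end{lem}

\begin{proof}
Let $S_a(m)=\sum_{j\le m}(Y(a,j)-\E Y(a,j))$. By Donsker's theorem, on a range of $O(h)$ rows each $S_a$ is $O(s)$, and its oscillation over $o(h)$ rows is $o(s)$, in probability. Moreover the processes $s^{-1}\sum_{j\le uh}(Y(a_i,j)-\rho)$ converge jointly to the $\beta_i$.

The other columns have means at most $\rho-c$. An optimal path therefore spends only $O(s)=o(h)$ rows in them. Reassigning those rows to the columns $a_1,\dots,a_k$ lowers the weight of the path by at most $o(s)$. So the other columns can be ignored, and the continuous mapping theorem applies.
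\end{proof}

\subsection{Proof of \eqref{eq:super}}

Let $\ell\ge\ell_c$. By \eqref{eq:L},
\[
 L-\ell M-b(\ell)N=\max_{1\le m\le M}\bigl\{(R(m)-\ell m)+\tilde Z(m)\bigr\},\qquad
 \tilde Z(m):=G_N(m,M)-\ell(M-m)-b(\ell)N .
\]
By \eqref{eq:turn}, $\tilde Z(m)$ is distributed as $Z_N(M-m)$ with $\rho=\ell$, jointly in $m$. The set $I$ is non-empty, and it consists of those $t\in[0,\gamma^2]$ for which $\psi(\gamma^2-t)=0$.

Fix $\eta>0$, and let $I_\eta$ be the set of points of $[0,\gamma^2]$ within distance $\eta$ of $I$. If $m/N\notin I_\eta$, then $\E\tilde Z(m)\le-cN$. By Lemma~\ref{lem:max}(a), the maximum of $\tilde Z$ over these $m$ is at most $-cN/2$ with probability tending to one. By \eqref{eq:p2l}, the maximum of $\tilde Z$ over all $m$ is at most $o(\sqrt N)$ in probability. Lemma~\ref{lem:slow} now shows that the left side of \eqref{eq:super} is asymptotically stochastically bounded above by $\max_{I_\eta}\Gamma$.

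For $t\in I$, \eqref{eq:p2p} gives $\tilde Z(1+[tN])=o(\sqrt N)$ in probability. So the left side of \eqref{eq:super} is asymptotically stochastically bounded below by the maximum of $\Gamma$ over any finite subset of $I$. Let $\eta\to0$ and let the finite subset become dense. Since $\Gamma$ is continuous, \eqref{eq:super} follows.

\subsection{Stationary domination}

Fix an integer $1\le K<M$. For $j\ge0$ and $0\le x\le K$ set
\[
 D_j(x)=G_N(1+jK+x,M+jK)-G_N(1+jK,M+jK)+\ell_cx,
\]
and let $\Psi_j=D_j(K)$ and $\Phi_j=\max_xD_j(x)\ge0$. The sequence $(\Psi_j,\Phi_j)$ is stationary. Apply \eqref{eq:cross} to each block of $K$ rows. For $m=1+jK+x\le M$ this gives
\begin{equation}\label{eq:dom}
 G_N(m,M)-G_N(1,M)+\ell_c(m-1)\le\Psi_0+\dots+\Psi_{j-1}+\Phi_j .
\end{equation}
We combine this with the maximal ergodic inequality. For a stationary sequence $\zeta_j\ge0$ and $a>0$,
\begin{equation}\label{eq:hopf}
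 \Prob\bigl(\zeta_0+\dots+\zeta_{j-1}>aj\text{ for some }j\ge1\bigr)\le\E\zeta_0/a .
\end{equation}

\subsection{The delay $L-L_0$}

We use the existence of Busemann functions, due to Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite[Section 3]{GRS}. Their theorem applies to weights that are bounded below and have more than two moments, provided $\varphi$ is differentiable on $(0,\infty)$. It states that the limits
\[
 V(m)=\lim_{N\to\infty}\{G_N(1,M)-G_N(m,M)\}
\]
exist almost surely, and that the increments $V(m+1)-V(m)$ are a translation covariant function of the weights, with mean $\varphi'(\gamma^2)=\ell_c$. In particular the increments are stationary and ergodic.

\emph{The case $\ell<\ell_c$.} Let $\delta=(\ell_c-\ell)/3$ and $\eta>0$. Since the weights are non-negative, $\Psi_j\le\Phi_j\le\ell_cK$. By bounded convergence and the ergodic theorem,
\[
 \lim_{N\to\infty}\E\Psi_0^+=\E\bigl(\ell_cK-V(K+1)\bigr)^+=o(K)\qquad\text{as }K\to\infty.
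\]
Fix $K$ so that this is less than $\eta\delta K$. By \eqref{eq:dom} and \eqref{eq:hopf}, for large $N$, with probability at least $1-\eta$,
\[
 G_N(m,M)-G_N(1,M)\le-(\ell_c-\delta)(m-1)+\ell_cK\qquad\text{for all }m\le M.
\]
By the strong law of large numbers, $R(m)\le(\ell+\delta)m$ for all large $m$, almost surely. Hence there is $m_0$, independent of $N$, such that with probability at least $1-2\eta$ all terms with $m>m_0$ in
\begin{equation}\label{eq:delay}
 L-L_0=\max_{1\le m\le M}\{R(m)+G_N(m,M)-G_N(1,M)\}
\end{equation}
are negative. The term with $m=1$ is non-negative. Therefore $L-L_0$ converges in probability to $\sup_m\{R(m)-V(m)\}$. This is finite because $V(m)/m\to\ell_c$. Part (a) is proved.

\emph{The case $\ell\ge\ell_c$.} Let $\zeta_j=Y(a_1,j)-V(j+1)+V(j)$. This sequence is stationary and ergodic, with mean $\ell-\ell_c\ge0$. Put $W_j=\sup_{n\ge0}(\zeta_j+\dots+\zeta_{j+n-1})$. By \eqref{eq:delay}, $\liminf(L-L_0)\ge W_1$ almost surely. So it suffices to show that $W_1=\infty$ almost surely.

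If this fails, all $W_j$ are almost surely finite, by ergodicity. The stationary sequence $W_j-W_{j+1}-\zeta_j$ is non-negative, and its averages tend to $\ell_c-\ell\le0$ in probability. It must therefore vanish. Then the sums $\zeta_1+\dots+\zeta_n=W_1-W_{n+1}$ are tight. But each is a random walk with positive variance, evaluated at time $n$, plus an independent variable. Such sums cannot be tight. This contradiction completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:crit} and Corollary~\ref{cor:Pain}}\label{sec:crit}

\subsection{From tightness to a moment bound}

\begin{lem}\label{lem:mom}
Let $d_N=(N\varphi(\gamma^2)-L_0)^+$. If $d_N/N^{1/3}$ is tight, then $\E d_N^4\le CN^{4/3}$.
\end{lem}

\begin{proof}
Let $m_N=\E d_N^4/N^{4/3}$, which is finite. Put $N_1=[N/2]$, $N_2=N-N_1$ and $\bar m=\max(m_{N_1},m_{N_2})$. By concatenation, $d_N$ is stochastically smaller than the sum of independent copies of $d_{N_1}$ and $d_{N_2}$.

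Given $\eta\in(0,1)$, choose $x$ with $\Prob(d_N>xN^{1/3})\le\eta$ for all large $N$. By H\"older's inequality,
\[
 \E(d_N/N^{1/3})^j\le x^j+\eta^{1/4}m_N^{j/4},\qquad j=1,2,3.
\]
Expand the fourth power of the sum and use independence. After division by $N_2^{4/3}$, each of the $14$ mixed terms is at most
\[
 \bigl(x^j+\eta^{1/4}\bar m^{j/4}\bigr)\bar m^{1-j/4}\le2\eta^{1/4}\bar m+C_\eta .
\]
Hence
\[
 m_N\le(N_2/N)^{4/3}(2+28\eta^{1/4})\,\bar m+C_\eta .
\]
Since $2\cdot2^{-4/3}<1$, the coefficient of $\bar m$ is below a constant less than $1$ when $\eta$ is small and $N$ is large. By induction, $m_N$ is bounded.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

By \eqref{eq:L}, writing $u=(m-1)/h_N$,
\begin{equation}\label{eq:scaled}
 \frac{L-N\varphi(\gamma^2)}{s_N}=\max_{1\le m\le M}\biggl\{\frac{R(m)-\ell_c(m-1)}{s_N}+H_N(u)\biggr\}.
\end{equation}
We show that the maximum is attained at bounded $u$.

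Take $K=[\lambda h_N]$ in \eqref{eq:dom}, where $\lambda\ge2$. Apply \eqref{eq:turn} and the bound $\E Z_N^*\le0$ with $\rho=\ell_c$. Since $b(\ell_c)=\varphi(\gamma^2)-\ell_c\gamma^2$, we get
\[
 \E\Phi_0\le b(\ell_c)N+\ell_c(M-1)-\E L_0\le\E d_N\le Cs_N .
\]
The last step is Lemma~\ref{lem:mom}, whose hypothesis follows from \eqref{eq:A} at $u=0$. The constant does not depend on $\lambda$.

Next, $\Psi_0/s_N+\lambda^2=H_N(\lambda)-H_N(0)+\lambda^2$ converges in distribution to $\A(\lambda)-\A(0)$. Also
\[
 (\Psi_0/s_N+\lambda^2)^+\le\min\{(\Psi_0/s_N+\lambda^2)^+,\lambda^2\}+\Phi_0/s_N .
\]
Therefore $\limsup_N\E(\Psi_0/s_N+\lambda^2)^+\le2\E|\A(0)|+C$.

We apply \eqref{eq:hopf} to $(\Psi_j/s_N+\lambda^2)^+$ and to $\Phi_j/s_N$. For large $N$, with probability at least $1-C/\lambda^2$, we have for all $j\ge1$
\[
 \Psi_0+\dots+\Psi_{j-1}\le-\tfrac34\,j\lambda^2s_N,\qquad \Phi_j\le\tfrac18(j+1)\lambda^2s_N .
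\]
If $m=1+jK+x$ with $j\ge1$ and $0\le x<K$, then $u\le2j\lambda$. On this event \eqref{eq:dom} thus gives
\begin{equation}\label{eq:decay}
 H_N(u)-H_N(0)\le-\tfrac12\,j\lambda^2\le-\tfrac14\lambda u\qquad\text{for all }K<m\le M.
\end{equation}

For the slow servers, Kolmogorov's inequality on the ranges $m\le2^ih_N$ shows that
\[
 \sup_m\frac{|S_a(m)|}{s_N(1+m/h_N)}
\]
is tight in $N$. All their means are at most $\ell_c+Cs_N/h_N$. So for each $\eta>0$ there is $C_\eta$ such that, with probability at least $1-\eta$,
\begin{equation}\label{eq:grow}
 R(m)-\ell_c(m-1)\le C_\eta s_N(1+u)\qquad\text{for all }m.
\end{equation}

Let $\lambda>8C_\eta$. When \eqref{eq:decay} and \eqref{eq:grow} hold, every term of \eqref{eq:scaled} with $m>K$ is smaller than $H_N(0)$. The term with $m=1$ is at least $H_N(0)$. Thus, with probability at least $1-\eta-C/\lambda^2$, the maximum can be restricted to $u\le\lambda$.

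The processes $R$ and $H_N$ are independent. By \eqref{eq:A} and Lemma~\ref{lem:slow}, the restricted maximum converges in distribution to \eqref{eq:chi} restricted to $u_k\le\lambda$. These variables increase to $\chi$, which is finite by the next subsection. Letting $\lambda\to\infty$ and then $\eta\to0$ proves the theorem.

\subsection{Proof of Corollary~\ref{cor:Pain}}

The variable $\sup_{u\in\mathbb R}\{\A(u)-u^2\}$ has a rescaled GOE Tracy--Widom law \cite{Joh}. In particular $\sup_{[0,1]}\A$ has all moments. By stationarity and a union bound over unit intervals, $\sup_{u\ge0}\{\A(u)-u^2/2\}$ is integrable. The Brownian and linear terms in \eqref{eq:chi} are controlled by the remaining $-u_k^2/2$. Hence $\chi$ is integrable for all values of the parameters, and the supremum is attained.

Let all $\theta_i$ equal $\theta\ge0$, and write $\chi_\theta$ for \eqref{eq:chi}. It is a supremum of affine functions of $\theta$, so $\E\chi_\theta$ is convex.

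Choose a maximizer $(u_i^*)$ for $\theta=0$ as a measurable function of $\A$. For $\theta>0$, the expression in \eqref{eq:chi} evaluated at $(u_i^*)$ has conditional mean $\chi_0$ given $\A$. Replacing $u_k^*$ by $u_k^*+1$ changes it by a conditionally non-degenerate Gaussian variable, and so increases it with positive probability. Therefore $\E\chi_\theta>\E\chi_0$ for all $\theta>0$. By convexity, $\E\chi_\theta$ is strictly increasing.

Finally, apply Theorem~\ref{thm:crit} to the exponential model of Section~\ref{sec:exp}, for which $\theta=1$. Comparison with \eqref{eq:BBP} shows that $\chi_1$ has distribution $F_k(x;w_1,\dots,w_k)$. Every other $\chi_\theta$ has a different mean, and the corollary follows.

\begin{thebibliography}{99}
\bibitem{AB} A. Aggarwal and A. Borodin, Phase transitions in the ASEP and stochastic six-vertex model, Ann. Probab. 47 (2019).
\bibitem{Alex} K. Alexander, Subgaussian rates of convergence of means in directed first passage percolation, arXiv:1101.1549.
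\bibitem{AZ} K. Alexander and N. Zygouras, Subgaussian concentration and rates of convergence in directed polymers, Electron. J. Probab. 18 (2013).
\bibitem{ABR} S. Armstrong and A. Bou-Rabee, Fluctuation bounds for rotationally invariant first-passage percolation, arXiv:2610.42124.
\bibitem{Baik} J. Baik, Painlev\'e formulas of the limiting distributions for non-null complex sample covariance matrices, Duke Math. J. 133 (2006).
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, Ann. Probab. 33 (2005).
\bibitem{BN} J. Baik and R. R. Nadakuditi, Batch latency analysis and phase transitions for a tandem of queues with exponentially distributed service times, arXiv:1403.2400.
\bibitem{BS} J. Baik and T. Suidan, A GUE central limit theorem and universality of directed first and last passage site percolation, Int. Math. Res. Not. (2005).
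\bibitem{Barr} G. Barraquand, A phase transition for $q$-TASEP with a few slower particles, Stochastic Process. Appl. 125 (2015).
\bibitem{Bar} Yu. Baryshnikov, GUEs and queues, Probab. Theory Related Fields 119 (2001).
\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm, First passage percolation has sublinear distance variance, Ann. Probab. 31 (2003).
\bibitem{BM} T. Bodineau and J. Martin, A universality property for last-passage percolation paths close to the axis, Electron. Comm. Probab. 10 (2005).
\bibitem{CFS} S. Chhita, P. L. Ferrari and H. Spohn, Limit distributions for KPZ growth models with spatially homogeneous random initial conditions, Ann. Appl. Probab. 28 (2018).
\bibitem{CLW} I. Corwin, Z. Liu and D. Wang, Fluctuations of TASEP and LPP with general initial data, Ann. Appl. Probab. 26 (2016).
\bibitem{DHS} M. Damron, J. Hanson and P. Sosoe, Sublinear variance in first-passage percolation for general distributions, Probab. Theory Related Fields 163 (2015).
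\bibitem{DV} D. Dauvergne and B. Vir\'ag, The scaling limit of the longest increasing subsequence, arXiv:2104.08210.
\bibitem{FP} D. F\'eral and S. P\'ech\'e, The largest eigenvalues of sample covariance matrices for a spiked population: diagonal case, J. Math. Phys. 50 (2009).
\bibitem{GRS} N. Georgiou, F. Rassoul-Agha and T. Sepp\"al\"ainen, Stationary cocycles and Busemann functions for the corner growth model, Probab. Theory Related Fields 169 (2017).
\bibitem{GW} P. Glynn and W. Whitt, Departures from many queues in series, Ann. Appl. Probab. 1 (1991).
\bibitem{Graham} B. T. Graham, Sublinear variance for directed last-passage percolation, J. Theoret. Probab. 25 (2012).
\bibitem{GTW} J. Gravner, C. Tracy and H. Widom, Limit theorems for height fluctuations in a class of discrete space and time growth models, J. Stat. Phys. 102 (2001).
\bibitem{JRS} C. Janjigian, F. Rassoul-Agha and T. Sepp\"al\"ainen, Differentiability of the shape function in the planar corner growth model, arXiv:2611.33433.
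\bibitem{Joh} K. Johansson, Discrete polynuclear growth and determinantal processes, Comm. Math. Phys. 242 (2003).
\bibitem{KSZ} B. Ko{\l}odziejek, E. Sorensen and X. Zeng, KPZ and Edwards--Wilkinson scale fluctuation bounds for a generalized class of lattice growth models, arXiv:2612.24334.
\bibitem{Martin} J. Martin, Limiting shape for directed percolation models, Ann. Probab. 32 (2004).
\bibitem{Tal} M. Talagrand, On Russo's approximate zero-one law, Ann. Probab. 22 (1994).
\end{thebibliography}

\end{document}
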